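# Bistability Between Upper and Lower Polariton Condensates from Bose Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all steady states of a strongly pumped mixture of upper and lower polaritons, keeping full Bose statistics and arbitrary energy-dependent rates of feeding, loss and elastic interconversion. The phase boundary of the Maxwell–Boltzmann model can open into a window in which states with and without an upper-branch condensate are both stable. We give both edges of this window exactly. For rates set by the Hopfield coefficients and a thermalized reservoir, we obtain a necessary and sufficient condition for the window to exist. It holds at every temperature and detuning once the conversion time exceeds $6/\pi^2$ cavity lifetimes. The emission of the two branches is exactly anticorrelated between the two states, and we calculate the time to switch into the upper-branch condensate. No interaction-induced energy shifts are needed.

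## I. INTRODUCTION

Strong coupling of cavity photons to quantum-well excitons produces two species of light bosons, the lower polariton (LP) and the upper polariton (UP) [1,2]. Condensation normally takes place in the LP, but it has also been seen in the UP [3]. Alnatah *et al.* [4] recently selected either branch in one GaAs microcavity by changing the temperature and detuning. Near the boundary between the two regimes, the emission jumped between the branches with anticorrelated intensities.

Reference [4] describes the boundary with linear rate equations for two Maxwell–Boltzmann gases. The two degeneracies are equal when

$$
r(2p-1)=1-e^{-\Delta/k_BT}, \tag{1}
$$

where $\Delta$ is the branch splitting, $r$ is the conversion time divided by the UP lifetime, and $p$ is the fraction of the pump that feeds the UP. Those equations hold only far below degeneracy. They also have a single steady state, so they cannot describe switching.

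Several mechanisms of polariton bistability are known. Hanai *et al.* [5] predicted a first-order LP–UP transition, ending at an exceptional point, from the non-Hermitian equations of the coherent fields. Other mechanisms rely on radiative coupling [6], nonlinear competition of coherent modes [7], density-dependent gain from dressed states [8], or repulsion from the reservoir [9]. The closest kinetic theory is that of Vorberg *et al.* [10], which extends earlier work on two modes [11]. At leading order in its high-density expansion, the set of condensed modes is unique, and the first mode to condense has the largest ratio of gain to loss.

In this work, we carry the model of Ref. [4] into the degenerate regime and show that it becomes bistable. The thermal cloud of the UP is more photonic than the bottom of the branch, so it is a net drain of particles. Bose statistics caps the size of this cloud, and the drain therefore saturates. The cloud plays the part of the saturable absorber in a bistable laser [12]. We derive the resulting phase diagram and switching time. We also show that, at fixed gain, the effect survives arbitrarily slow thermalization within the UP.

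## II. THEORETICAL METHODS

As in Ref. [4], each branch $i=U,L$ is internally thermalized at the lattice temperature and has its own chemical potential. Let $x$ be the energy above the bottom of a branch in units of $k_BT$, and let $z<1$ be the fugacity relative to that bottom. We write

$$
n(x,z)=\frac{z}{e^x-z},\qquad [w]_z=\int_0^\infty w(x)\,n(x,z)\,dx,\qquad D=[1]_z=-\ln(1-z). \tag{2}
$$

The degeneracy $D$ is the phase-space density of a parabolic two-dimensional band. The particle density of a branch is $N_i=[\rho_i]_{z_i}$, and its loss rate is $L_i=[\ell_i]_{z_i}$. Here $\rho_i$ is the density of states and $\ell_i/\rho_i$ is the decay rate per particle.

A reservoir of density $R$ feeds branch $i$ at the rate $g_iRG_i$, which includes stimulated scattering:

$$
G_i=\int_0^\infty h_i(x)e^{-x}\,[1+n(x,z_i)]\,dx=\frac{[h_i]_{z_i}}{z_i}. \tag{3}
$$

The factor $e^{-x}$ is a convention, since $h_i$ is arbitrary. We normalize $h_i(0)=\ell_i(0)$, so that $g_iR$ is the ratio of gain to loss at the bottom of the branch.

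We take interconversion to be elastic, as for scattering by disorder or low-energy acoustic phonons. With $b=e^{-\Delta/k_BT}$, a UP state at $x$ exchanges particles with LP states of occupation $n(x,bz_L)$. The stimulated terms in the two directions cancel, leaving the net current

$$
J=K(z_U)-K(bz_L),\qquad K(z)=[\kappa]_z, \tag{4}
$$

where $\kappa/\rho_U$ is the conversion rate of a UP particle. The rate equations at pump $P$ are

$$
\begin{aligned}
\dot R&=P-R\,(g_UG_U+g_LG_L),\\
\dot N_U&=g_URG_U-L_U-J,\\
\dot N_L&=g_LRG_L-L_L+J .
\end{aligned} \tag{5}
$$

For $z_i\ll1$ they reduce to the equations of Ref. [4], with $r=L_U/K(z_U)$.

We assume that each weight $w=\rho_i,\ell_i,h_i,\kappa$ is nonnegative, is positive and Lipschitz at $x=0$, and satisfies $\int we^{-x}dx<\infty$. Two ratios will recur:

$$
s=\frac{g_U}{g_L},\qquad \chi=\frac{\kappa(0)}{\ell_U(0)}>0. \tag{6}
$$

We call a branch condensed if its population grows in proportion to $P$. The occupation at each $x>0$ is bounded, so the added particles then collect at the bottom of the branch.

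The two-level polariton model fixes the UP weights. For a flat exciton band at $E_x$ and Rabi splitting $\Omega$, a polariton of energy $E=E_x+y$ corresponds to the bare photon energy $E_c=E-\Omega^2/4y$. The photon and exciton fractions then obey

$$
\frac{dE_c}{dE}=1+\frac{\Omega^2}{4y^2}=\frac1{|C|^2},\qquad \frac{|X|^2}{|C|^2}=\frac{\Omega^2}{4y^2}.
$$

We measure density in units of $m_{\rm cav}k_BT/2\pi\hbar^2$ and time in cavity lifetimes $\tau_c$, so that $\rho_U=1/|C|^2$. Decay is proportional to $|C|^2$, while feeding and conversion act through $|X|^2$. A reservoir thermalized at $T$ supplies the factor $e^{-x}$ in Eq. (3). The bottom of the UP lies at $y=f\Delta$, where $f$ is the LP exciton fraction at zero momentum. Therefore

$$
\ell_U=1,\qquad h_U=h\equiv\frac1{(1+x/a)^2},\qquad \kappa=\chi h,\qquad a=\frac{f\Delta}{k_BT},\qquad \chi=\frac{\tau_c}{f\tau_0}, \tag{7}
$$

where $\tau_0$ is the conversion time at the bottom of the UP. We call these the Hopfield weights. The LP weights, which include the exciton-like states at large momentum, remain arbitrary.

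## III. THEORETICAL RESULTS

Let $u=L_U$ and $v=L_L$ be the two emission rates. Each is a strictly increasing function of its fugacity. Adding Eqs. (5) in a steady state gives

$$
u+v=P. \tag{8}
$$

Between any two steady states at the same pump, the emission gained by one branch is thus exactly the emission lost by the other. Eliminating $R$, we find that the steady states are the zeros, on the line (8), of

$$
F(u)=Pp-u-J,\qquad p=\frac{sG_U}{sG_U+G_L}. \tag{9}
$$

Since $F(0)>0>F(P)$, there is always at least one. At every pump, the steady states satisfy

$$
s=S(u)\equiv\frac{(u+J)\,G_L}{(v-J)\,G_U}, \tag{10}
$$

where $u+J$ and $v-J$ are the two feeding rates and are positive.

Suppose first that the Hopfield coefficients are frozen at their zero-momentum values, as in Ref. [4]. Then $\ell_i=h_i=1$ and $\kappa=\chi=1/r$, and

$$
S=\frac{z_U(1+J/u)}{z_L(1-J/v)}.
$$

Along the line (8), $dJ/du\ge\chi$ and $-\chi v\le J\le\chi u$, so neither $J/u$ nor $J/v$ decreases with $u$. Thus $S$ is strictly increasing wherever both feeding rates are positive, and the steady state is unique at every pump. The branches reach a given degeneracy $D$ together when $2p-1=J/D$, that is,

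$$
r(2p-1)=1+\frac1D\ln\!\left[1-b\,(1-e^{-D})\right]. \tag{11}
$$

Equation (1) is the limit $D\to0$. With frozen coefficients, Bose statistics moves the boundary but produces no bistability.

For energy-dependent weights, the phase diagram is governed by the function

$$
\psi(z)=\frac{L_U(z)+K(z)-K(b)}{G_U(z)}. \tag{12}
$$

This is the gain $g_UR$ needed to hold the UP at fugacity $z$ when the LP is condensed. It starts at $\psi(0)<0$ and tends to $1+\chi$ as $z\to1$. We define

$$
s_-=1+\chi,\qquad s_+=\sup_{0<z<1}\psi(z)\ \ge s_- . \tag{13}
$$

Our main result is the following. Take any $s\ne s_-$ for which all roots of $\psi(z)=s$ are simple. Since $\psi$ is analytic, this excludes only countably many values. *For all sufficiently large $P$, the steady states of Eqs. (5) are exactly these:*

1. *One "LP state" for each root $z_j$. In it $z_U\to z_j$ as $P\to\infty$, and only the LP is condensed. It is stable if $\psi'(z_j)>0$ and unstable if $\psi'(z_j)<0$.*
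2. *If $s>s_-$, one "UP state". It is stable, the UP is condensed, and*

$$
\frac uP\to\theta=\frac{s-1-\chi}{(s-1)(1+\chi)}. \tag{14}
$$

The smallest root always has $\psi'>0$, so the system is bistable in the window $s_-<s<s_+$. In the UP state, conversion keeps the LP condensed as well, with the share $1-\theta$ of the emission. This share vanishes as $\chi\to0$.

To derive the list, we use three facts shown in Sec. S1. The differences $G_U-u$, $G_L-v$ and $J-\chi u$ are bounded. The derivatives $dG_i/dL_i$ and $dK/dL_U$ tend to $1$ and $\chi$ at high degeneracy. The back current $K(bz_L)$ tends to $K(b)$, with vanishing derivative, as $v\to\infty$.

On any bounded range of $u$, we then have $G_L/P\to1$ and

$$
F\to G_U\,(s-\psi), \tag{15}
$$

uniformly and together with the first derivative. Each simple root therefore gives exactly one zero of $F$, and no other zero remains bounded as $P\to\infty$.

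Next consider zeros with $u\to\infty$, and pass to a subsequence on which $u/P\to t\in[0,1]$. Then

$$
0=\frac Fu\to\frac{s}{1+(s-1)t}-(1+\chi). \tag{16}
$$

The fraction lies between $1$ and $s$. Equation (16) thus has no solution for $s<s_-$, and has only the solution $t=\theta\in(0,1)$ for $s>s_-$. Near $t=\theta$, the function $F(Pt)/P$ converges with its derivative to $st/[1+(s-1)t]-(1+\chi)t$. The slope of this limit at $\theta$ is $-(1+\chi)(s-s_-)/s<0$, so there is exactly one such zero. Section S1 shows that each of these states is stable under all three equations (5) precisely when $F'<0$, which completes the derivation.

We now determine when the window is open. Define the excess loss of the thermal cloud and its saturated value by

$$
\lambda(x)=\ell_U+\kappa-(1+\chi)h_U,\qquad c=\int_0^\infty\frac{\lambda(x)}{e^x-1}\,dx. \tag{17}
$$

The integral converges because $\lambda(0)=0$. Equations (3) and (12) give the identity

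$$
G_U\,(\psi-s_-)=[\lambda]_z-K(b)-(1+\chi)(1-z)\,G_U. \tag{18}
$$

As $z\to1$, the right side tends to $c-K(b)$. If $\lambda\ge0$, it is also less than $c-K(b)$ for every $z$. Hence

$$
\boxed{\,s_+>s_-\iff c>K(b)\,}\qquad(\lambda\ge0), \tag{19}
$$

and $c>K(b)$ is sufficient for any $\lambda$. The saturated excess loss of the UP cloud must exceed the saturated back current from the LP.

For the Hopfield weights, $\lambda=1-h\ge0$. With $I_m=\int_0^\infty he^{-mx}dx$, expansion of the Bose function gives

$$
H(z)\equiv[h]_z=\sum_{m\ge1}I_mz^m,\qquad c=\sum_{m\ge1}\Big(\frac1m-I_m\Big),\qquad K(b)=\chi H(b). \tag{20}
$$

The derivative of $(a+x)h$ is $-h$. Integration by parts then gives

$$
I_m=a-m\int_0^\infty(a+x)he^{-mx}dx\le a-maI_m,
$$

so $I_m\le a/(1+ma)$. With $\nu=b/(1-b)<k_BT/\Delta$, we obtain

$$
c\ge\sum_{m\ge1}\frac1{m(1+ma)}\ge\frac{\pi^2}{6(1+a)},\qquad K(b)\le\chi I_1\nu<\frac{\chi f}{1+a}. \tag{21}
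$$

Since $\chi f=\tau_c/\tau_0$, *the window is open at every temperature, detuning and Rabi splitting if*

$$
\boxed{\,\tau_0\ge\frac6{\pi^2}\,\tau_c\,}. \tag{22}
$$

A hotter reservoir, at temperature $T_R$, multiplies $h_U$ by $e^{\eta x}$ with $\eta=1-T/T_R$. Because $e^{\eta x}-1\le\eta(e^x-1)$ and $\int h\,dx=a$, this lowers $c$ by at most $(1+\chi)\eta a$. The window then remains open if $\tau_c/\tau_0+\eta(1+\chi)a(1+a)\le\pi^2/6$.

For the weights (7), the roots can also be counted exactly. We have

$$
G_U(\psi-s)=-K(b)-sI_1+\sum_{m\ge1}I_{m+1}(\sigma_m-s)z^m,\qquad \sigma_m=\frac1{mI_{m+1}}+\chi\frac{I_m}{I_{m+1}}. \tag{23}
$$

The sequence $mI_m=\int_0^\infty h(x/m)e^{-x}dx$ increases to $1$, and hence so does $mI_{m+1}$. By the Cauchy–Schwarz inequality, $I_m/I_{m+1}$ decreases to $1$. Thus $\sigma_m$ decreases to $s_-$. The coefficients in Eq. (23) change sign once if $s<s_-$, and at most twice otherwise. By Descartes' rule for power series [13], the number of roots in $(0,1)$, counted with multiplicity, is at most the number of sign changes. The intermediate value theorem supplies one root for $s<s_-$ and two inside the window, so these roots are simple. The strong-pump phase diagram is therefore:

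| Range | Steady states |
|---|---|
| $s<s_-$ | one stable LP state |
| $s_-<s<s_+$ | a stable LP state at $z_1$, an unstable one at $z_2>z_1$, and a stable UP state |
| $s>s_+$ | one stable UP state |

The upper edge is

$$
s_+=\sup_{0<z<1}\ z\left[\chi+\frac{-\ln(1-z)-\chi H(b)}{H(z)}\right]. \tag{24}
$$

It is this edge that selects the branch when the steady state is followed upward from zero pump. The exciton fraction rises with energy in the LP, so we take $h_L\ge\ell_L$, which gives $v\le G_L$. In any steady state with $z_U\ge b$ we have $J\ge K(z_U)-K(b)\ge0$, and Eq. (10) then implies $s\ge\psi(z_U)$. If the maximum of $\psi$ lies at $z_*\ge b$ and $s<s_+$, no steady state *at any pump* has $z_U=z_*$. The curve of steady states that starts from the empty cavity therefore never acquires a UP condensate.

For the Hopfield weights, $z_*\ge b$ holds whenever $b\le1-1/e$, which covers $\Delta\ge0.46\,k_BT$. Indeed, $\partial_D n=(1+n)(1-z)/(e^x-z)\le1+n$, so $0<\partial_D\ln G_U\le1$. Each term of $\psi=D/G_U+\chi z-K(b)/G_U$ then increases for $D<1$.

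Finally, in a finite area $\mathcal A$, number fluctuations carry the system out of the LP state. Section S2 shows that, as $P\to\infty$, the UP number becomes a one-dimensional birth–death process, and gives its mean passage time $\mathcal T$ for any area. Let $M=\mathcal A\,m_{\rm cav}k_BT/2\pi\hbar^2$. For the Hopfield weights and $s_-<s<s_+$, the time to pass beyond the unstable state obeys

$$
\lim_{M\to\infty}\frac{\ln(\mathcal T/\tau_c)}{M}=\Phi=\int_{z_1}^{z_2}\ln\frac{\psi\,G_U+Y}{s\,G_U+Y}\,\frac{dN_U}{dz}\,dz>0, \tag{25}
$$

where $Y(z)=\int_0^\infty\kappa\,n(x,b)[1+n(x,z)]\,dx$. At $s=s_+$, Descartes' rule allows at most a double root, so the maximum of $\psi$ is quadratic. It follows that $\Phi\propto(s_+-s)^{3/2}$ near the upper edge.

## IV. DISCUSSION

An LP condensate clamps the reservoir at $g_LR=1$. For $s>s_-$, the gain at the bottom of the UP then exceeds its total loss, conversion included. Comparing gain-to-loss ratios as in Ref. [10] would therefore give UP condensation. Thermalization, however, spreads the new particles into the lossy cloud, and the UP grows only after that cloud has been filled. This does not conflict with Ref. [10], where spontaneous scattering between modes is of subleading order.

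The mechanism does not require fast thermalization. Exchange between a condensate and an excited mode is stimulated, so a large condensate drives the cloud to the Bose distribution however small the bare rates are. Section S3 makes this precise for the mode-resolved Boltzmann equation at clamped gain. For any positive phonon rates between the ground and excited modes, the discrete form of $c>K(b)$ gives an interval of $s$ in which an empty UP stays bounded while a seeded one grows.

Switching was observed in Ref. [4] at $T=80$ K and $f=0.67$. The fit given there corresponds to $\Omega\approx10.4$ meV at threshold and $r(2p-1)=1.2f$, so $a\approx1.07$, $\nu\approx0.25$ and $r\ge0.80$. Since $r=1/\chi I_1$ for the Hopfield weights, Eq. (21) guarantees a window for $r>6(1+a)\nu/\pi^2\approx0.32$. A later version of Ref. [4] uses $\Omega=7.4$ meV and $r(2p-1)=f$, for which the requirement is about $r>0.50$ and the fit gives $r\ge0.67$. Both parameter sets satisfy the criterion, although they come from the dilute model and are only indicative. Section S4 gives an example with slow conversion in which three steady states already exist at the threshold pump.

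These results suggest an interpretation of the observed instability. Each 25 μs pump pulse starts from an empty cavity, and the UP condenses if $\mathcal T$ is shorter than the pulse. For $\tau_c=20$ ps, this requires $M\Phi\lesssim14$. A region 40 μm in diameter at 80 K has $M\approx700$, so a small drift in $s$ changes $\mathcal T$ by a large factor and moves the emission between the branches.

We have not shown that this mechanism is the one operating in the experiment, and we have not refitted the measured boundary, which would require $s(T,f)$. The model holds $\Delta$ fixed and omits reabsorption by the reservoir and inelastic interbranch scattering. At fixed $P$, sufficiently weak additional processes preserve the three states, because none has an eigenvalue on the imaginary axis. At much higher pump, inelastic relaxation is expected to restore ground-state condensation [10]. A direct test would be to inject UP particles with a short resonant pulse on the LP side of the boundary. Inside the window, a UP condensate prepared in this way should persist after the injection ends.

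## V. CONCLUSIONS

We have extended the two-species model of polariton condensation from the dilute limit to arbitrary degeneracy. With frozen Hopfield coefficients, the steady state is unique and the boundary is Eq. (11). Once their energy dependence is kept, the boundary at strong pumping opens into a bistable window under the exact condition (19). For a thermalized reservoir, this always happens if conversion takes longer than about $0.61$ cavity lifetimes. Branch selection, metastability and anticorrelated emission then follow from one set of rate equations, and the lifetime of the lower-branch state grows exponentially with area.

---

# Supplemental Material

## S1. Degenerate limit and stability

For any allowed weight, dominated convergence with $n\le1/(e^x-1)$ gives

$$
[w]_z-w(0)D\ \to\ \int_0^\infty\frac{w(x)-w(0)}{e^x-1}\,dx\qquad(z\to1). \tag{S1}
$$

The function $\partial_Dn=(1-z)e^x/(e^x-z)^2$ is positive and integrates to $1$. Outside any neighborhood of $x=0$, it is bounded by a constant times $(1-z)e^{-x}$. Hence $\partial_D[w]_z\to w(0)$. The factor $1/z$ in Eq. (3) changes these limits only by terms of order $De^{-D}$. Also, $K$ is smooth at $b<1$, and $dz_L/dv\to0$. This proves the three facts used in Sec. III. It also shows that $\omega_i=dL_i/dN_i$ has a positive limit at high degeneracy.

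For stability, let $\Gamma=g_UG_U+g_LG_L$, and use the total feeding rate $\Lambda=R\Gamma$ in place of $R$. Equations (5) become

$$
\dot\Lambda=\Gamma(P-\Lambda)+R\dot\Gamma,\qquad
\dot u=\omega_U(\Lambda p-u-J),\qquad
\dot v=\omega_L[\Lambda(1-p)-v+J]. \tag{S2}
$$

In every steady state found in Sec. III, $\Gamma$ and $v$ grow in proportion to $P$, and $R$ has a finite limit. The $\Lambda\Lambda$ entry of the Jacobian is $-\Gamma+O(1)$, and all other entries converge. Dividing the characteristic polynomial by $\Gamma$ shows that two eigenvalues approach those of the limit of the block

$$
\begin{pmatrix}\omega_U(Q_u-1)&\omega_UQ_v\\-\omega_LQ_u&-\omega_L(Q_v+1)\end{pmatrix},\qquad Q(u,v)=Pp-J. \tag{S3}
$$

Subscripts on $Q$ denote partial derivatives at fixed $P$. From the trace, the third eigenvalue is $-\Gamma+O(1)$.

Since $F'=Q_u-Q_v-1$, the block has

$$
\det=-\omega_U\omega_LF',\qquad \mathrm{tr}=\omega_U(F'+Q_v)-\omega_L(1+Q_v). \tag{S4}
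$$

With $t=0$ for an LP state and $t=\theta$ for the UP state,

$$
Q_v\to-\frac{st}{[1+(s-1)t]^2}\in(-1,0]. \tag{S5}
$$

The limit of $F'$ is nonzero in each case. If it is negative, the determinant is positive and the trace negative, so the state is stable. If it is positive, there is a positive eigenvalue. For LP states, Eq. (15) shows that $F'$ has the sign of $-\psi'(z_j)$.

## S2. Switching time

Let each branch have finitely many modes and a nondegenerate ground mode $j=0$. Fast thermalization puts each branch in the canonical ensemble at its current particle number, as in Ref. [14]. Pumping, feeding, loss and conversion are then one-particle jumps of a Markov chain. In this section $R$ and $N_L$ are particle numbers, $N$ is the UP number, and $P$ is the total injection rate. For a UP mode at $x_j$, define

$$
\gamma_j=\frac{\ell_U}{\rho_U},\qquad \phi_j=\frac{h_Ue^{-x_j}}{\rho_U},\qquad \kappa_j=\frac{\kappa}{\rho_U},\qquad \nu_j=n(x_j,b). \tag{S6}
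$$

Let $\gamma_L$ be the decay rate of the LP ground mode. The canonical distribution of the excited LP modes is a product of geometric distributions, conditioned on their total being at most $N_L$. As $N_L\to\infty$, their mean occupations therefore tend to the Bose values at $z_L=1$. The LP loss rate is $\gamma_LN_L+O(1)$, and its feeding rate is $g_LR[\gamma_LN_L+O(1)]$.

We start from $R=N=0$ and $N_L=\lfloor P/\gamma_L\rfloor$, stop when $N$ reaches a fixed target $N_1$, and let $P\to\infty$. The reservoir can then be averaged out in the standard way [15]. On any finite time interval:

1. While $N_L\ge P/2\gamma_L$, each reservoir particle leaves at a rate at least of order $P$. Thus $R$ has a bounded mean and $R/P\to0$.
2. The total particle number changes only through pumping and loss. Divided by $P$, it obeys $\dot y=1-\gamma_Ly+o(1)$, with integrated noise of order $P^{-1/2}$. Thus $N_L/P$ stays at $1/\gamma_L$ in the limit, and the condition in step 1 holds with probability tending to one.
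3. The reservoir balance is $R(t)=Pt-\int_0^tR\,[g_L\gamma_LN_L+O(1)]\,dt'$, plus noise of order $P^{1/2}$. Division by $P$ gives $\int_0^tR\,dt'\to t/g_L$.

The UP jumps depend on $R$ only through their integrated rates. Hence $N$ converges in distribution to the birth–death chain with rates

$$
W_N^+=\sum_j\alpha_j\langle1+n_j\rangle_N,\qquad W_N^-=\sum_j\beta_j\langle n_j\rangle_N, \tag{S7}
$$

where the brackets are canonical averages and

$$
\alpha_j=s\phi_j+\kappa_j\nu_j,\qquad \beta_j=\gamma_j+\kappa_j(1+\nu_j). \tag{S8}
$$

In this chain, the mean time $t_N$ to go from $N$ to $N+1$ satisfies $W_N^+t_N=1+W_N^-t_{N-1}$, with $W_0^-=0$. Solving and summing gives

$$
\frac{\mathcal T}{\tau_c}=\sum_{N=0}^{N_1-1}\frac1{W_N^+}\sum_{m=0}^N\ \prod_{l=m}^{N-1}\frac{W_{l+1}^-}{W_l^+}. \tag{S9}
$$

Now take the Hopfield weights, and let the area and the mode cutoff grow. We fix $N_1/M$ above the density of the unstable state. Equivalence of ensembles for the ideal gas at $z<1$ gives

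$$
W^+/M\to sG_U+Y,\qquad W^-/M\to L_U+K(z)-K(b)+Y=\psi G_U+Y. \tag{S10}
$$

The logarithm of each product in Eq. (S9), divided by $M$, becomes an integral of $\ln(W^-/W^+)$ over density. The singularity at zero density is integrable, because $W_N^-/N$ lies between positive constants. There are $O(M^2)$ positive terms, so the largest one fixes the exponent. The integrand is positive exactly for $z_1<z<z_2$, which gives Eq. (25).

## S3. Finite thermalization rate

We keep the gain clamped by the LP but drop the assumption that the UP is thermalized. Its finitely many occupations obey

$$
\dot n_j=\alpha_j(1+n_j)-\beta_jn_j+\sum_l\left[w_{jl}n_l(1+n_j)-w_{lj}n_j(1+n_l)\right]. \tag{S11}
$$

The phonon rates $w_{jl}$ are nonnegative, with $w_{j0}=e^{-x_j}w_{0j}>0$ for $j\ge1$. The collision term with $l=0$ equals

$$
A_jn_0(\bar n_j-n_j)-w_{0j}n_j,\qquad A_j=w_{0j}-w_{j0}>0,\qquad \bar n_j=\frac1{e^{x_j}-1}. \tag{S12}
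$$

Write $s=s_-+\epsilon$ with $0<\epsilon\le1$. Let $\alpha_j^0$ be the value of $\alpha_j$ at $\epsilon=0$, and put $\delta_j=\beta_j-\alpha_j^0$. Then $\delta_0=0$. For the Hopfield weights, $\lambda\ge0$ gives $\delta_j>0$ for $j\ge1$. We assume

$$
C\equiv\sum_{j\ge1}\delta_j\bar n_j-\sum_{j\ge0}\alpha_j^0
=\sum_{j\ge1}\frac{\lambda(x_j)}{\rho_U(x_j)}\bar n_j-\sum_{j\ge0}\kappa_j\nu_j-s_-\gamma_0>0. \tag{S13}
$$

Since $C/M\to c-K(b)$, this is the discrete form of Eq. (19). The total UP number obeys

$$
\dot N=\sum_j\alpha_j^0-\sum_{j\ge1}\delta_jn_j+\epsilon\sum_j\phi_j(1+n_j). \tag{S14}
$$

We first show that an empty UP stays bounded for small $\epsilon$. Define

$$
N_e=\sum_{j\ge1}n_j,\qquad y_j=\max(\bar n_j-n_j,0),\qquad \Theta=\tfrac12\sum_{j\ge1}y_j^2 .
$$

The function $\Theta$ is bounded. Below, $C_1,\dots,C_5$ are positive constants independent of $\epsilon$.

Choose $0<\zeta<1$ with $\zeta\sum\delta_j\bar n_j\le C/4$. We insert $n_j\ge(1-\zeta)(\bar n_j-y_j)+\zeta n_j$ into Eq. (S14), and use Young's inequality in the form $\sum\delta_jy_j\le C/4+C_1\Theta$. This gives

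$$
\dot N\le-\frac C2-C_2N_e+C_1\Theta+C_3\epsilon(1+N). \tag{S15}
$$

Whenever $y_j>0$, we have $n_j<\bar n_j$. The negative terms of $\dot n_j$ that do not involve $n_0$ are then bounded by a constant times $1+N_e$. With $A=\min A_j$ and $n_0=N-N_e$, Eq. (S12) gives

$$
\dot\Theta\le-2AN\Theta+C_4(1+N_e). \tag{S16}
$$

For $V=N^2/2+C_1\Theta/2A$, the terms in $N\Theta$ cancel:

$$
\dot V\le-\frac{CN}2-C_2NN_e+C_5(1+N_e)+C_3\epsilon N(1+N). \tag{S17}
$$

Choose $V_*$ larger than the value of $V$ in the empty state, and so large that $V=V_*$ implies $N\ge\max(C_5/C_2,\,4C_5/C)$. On that level set, $N\le\sqrt{2V_*}$ and

$$
\dot V\le N\left[-\frac C4+C_3\epsilon\left(1+\sqrt{2V_*}\right)\right].
$$

This is negative for small $\epsilon$. The trajectory from the empty state therefore never leaves $V\le V_*$, a bound that does not depend on $\epsilon$.

For the same $\epsilon$, consider the region where $n_j\le\bar n_j+1$ for all $j\ge1$ and $N\ge N_*$. On a face $n_j=\bar n_j+1$, Eq. (S12) gives $\dot n_j\le-An_0+\text{const}$. Throughout the region, Eq. (S14) gives $\dot N\ge\epsilon\gamma_0N-\text{const}$. For large $N_*$ the region is therefore invariant, and $n_0$ grows exponentially for as long as the gain stays clamped. Bounded and growing solutions thus coexist for any such phonon rates. The width of the interval in $\epsilon$ depends on those rates.

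## S4. An example at the threshold pump

The threshold density $mk_BT/\hbar^2$ used in Ref. [4] corresponds to $D=2\pi$. With $\ell_i=1$, two equally degenerate branches reach it at $P=4\pi$. We take the slightly smaller pump $P=12$, with $\ell_L=h_L=1$ and the Hopfield weights for $a=1$, $b\le0.9$ and $\chi\le0.05$. Then $u=D_U$, $v=D_L$, and

$$
S(u)=\frac{z_U\,(u+J)}{H(z_U)\,z_L\,(1-J/v)}. \tag{S18}
$$

The inequality $h\ge e^{-2x}$ and the bound of Sec. III give $1/(m+2)\le I_m\le1/(m+1)$. Therefore $D-3/2\le H\le D/z-1$. In addition, $I_m=1-me^mE_1(m)$, where $E_1$ is the exponential integral. Its tabulated values [16] give $I_1<0.404$ and $I_2<0.278$.

At $u=2.5$ we have $z_U\approx0.9179>b$, so $J>0$. Using the two tabulated coefficients in the upper bound on $H$ gives $H<1.59$, and hence $S>1.44$.

At $u=8$ we have $6.5\le H<7.003$ and $0<J\le\chi H$, so

$$
S<\frac{8/6.5+0.05}{(1-e^{-4})(1-0.3502/4)}<1.43 .
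$$

At both points $F$ has the sign of $s-S$. For $1.43\le s\le1.44$, the signs of $F$ at $u=0,\ 2.5,\ 8,\ 12$ are thus $+,-,+,-$, and there are at least three steady states. The UP carries less than 21% of the emission in one of them and more than two thirds in another.
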